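\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\size}[1]{\lVert#1\rVert}
\newcommand{\vf}{\varphi}
\newenvironment{xcase}[2]
{\par\medskip\noindent\textbf{Case #1.} \emph{#2}\par\smallskip\noindent\ignorespaces}
{\hspace*{\fill}$\blacktriangle$\par\medskip}

\title{\textbf{A short proof of the bound $32/11$ for fractional
colourings of triangle-free subcubic graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Ferguson, Kaiser and Kr\'al' showed that triangle-free subcubic
  graphs have fractional chromatic number at most $32/11$. We give a
  short, self-contained proof of their theorem. It is an induction in
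  which vertices are only ever deleted and the 5-cycle is the only
  exceptional graph.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The 5-cycle needs three colours if each vertex is to receive one of
them, but five colours suffice to give each vertex two. To see this,
place the colours around a circle and deal them out in consecutive
pairs, going round twice. In general, an \emph{$(a:b)$-colouring} of a
graph $G$ gives each vertex $b$ out of $a$ colours so that adjacent
vertices have no colour in common. The infimum of $a/b$ over all such
colourings is the \emph{fractional chromatic number} $\chi_f(G)$; see
\cite{SU} for background.

We are concerned with triangle-free graphs that are \emph{subcubic},
that is, of maximum degree at most three. Staton~\cite{Sta} found an
independent set of size at least $5n/14$ in every such graph on $n$
vertices, and an example of Fajtlowicz~\cite{Faj} shows that $5/14$
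cannot be increased. Heckman and Thomas~\cite{HT} proposed a
fractional version of this result.

\begin{conjecture}\label{conj:ht}
  If $G$ is triangle-free and subcubic, then $\chi_f(G)\leq 14/5$.
\end{conjecture}

The first bound below $3$ was $3-3/64$, due to Hatami and
Zhu~\cite{HZ}. It was followed by the bound $3-3/43$ of Lu and
Peng~\cite{LP}, and then by the theorem of Ferguson, Kaiser and
Kr\'al'~\cite{FKK} which is the subject of this paper.

\begin{theorem}\label{t:main}
  If $G$ is triangle-free and subcubic, then $\chi_f(G)\leq 32/11$.
\end{theorem}

The proof in~\cite{FKK} runs a randomised algorithm on a special
2-factor and examines a large number of local configurations. Stronger
bounds are now known, but their proofs are also long. Liu~\cite{Liu}
obtained $43/15$ from a detailed study of 3-colourings. Dvo\v{r}\'ak,
Sereni and Volec~\cite{DSV} proved Conjecture~\ref{conj:ht}, and
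Dvo\v{r}\'ak, Lidick\'y and Postle~\cite{DLP} used a computer to reach
$11/4$ for all connected graphs but two. Our aim is a short proof of
Theorem~\ref{t:main}. It relies on none of these results.

The closest earlier work is~\cite{DSV}, which in turn builds
on~\cite{HT}. We take two ideas from it. One is to strengthen the
induction hypothesis so that the share of colours demanded by a vertex
is a linear function of its degree. The other is to average, over all
vertices $v$, colourings of the graph left by deleting $v$ and its
neighbours. For independent sets this averaging goes back to
Shearer~\cite{She}, and Martinsson and Steiner~\cite{MS} use it for
fractional colourings of general triangle-free graphs. The treatment
of bridges and the criteria for extending a colouring along a short
path also follow~\cite{DSV}.

Much of the work in~\cite{DSV} goes into reducing configurations with
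vertices of degree two, while keeping track of two exceptional graphs
and of vertices with lowered demands. We avoid this by letting the
vertices of degree two stay. Each path formed by such vertices
contributes one extra colouring to the average, which then gives every
vertex of degree three exactly its demand. The vertices of degree two
are recoloured at the end. With our choice of demands, the 5-cycle is
the only exception.

We close this section with some notation. Graphs are finite and
simple. The set of neighbours of a vertex $v$ is $N(v)$, and
$N[v]=N(v)\cup\{v\}$. Degrees and neighbourhoods always refer to the
graph called $G$. A \emph{branch vertex} is a vertex of degree three.
A \emph{5-cycle component} of a graph is a component isomorphic to
$C_5$.

\section{Demands}
\label{sec:demands}

Our palette is the interval $P=[0,32)$. A \emph{colour set} is a
finite union of intervals $[s,t)\subseteq P$ with rational ends, and
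its \emph{size} $\size S$ is its total length. If $P$ is cut into
$32n$ equal \emph{cells} for a suitable $n$, any given finite family
of colour sets consists of unions of cells. We may therefore handle
colour sets as we would finite sets: we can permute the cells, or
shrink a set to any smaller rational size.

From now on, a \emph{colouring} assigns colour sets, possibly empty,
to the vertices so that adjacent vertices receive disjoint sets. The
\emph{demand} of a vertex $v$ in a subcubic graph $G$ is
\begin{equation*}
  f(v)=17-2\deg(v).
\end{equation*}
Thus, branch vertices demand $11$ and vertices of degree two demand
$13$. A colouring $\vf$ is \emph{good} if $\size{\vf(v)}\geq f(v)$ for
all $v$. We will deduce Theorem~\ref{t:main} from the following
statement.

\begin{proposition}\label{p:good}
  Every connected triangle-free subcubic graph other than $C_5$ has a
  good colouring.
\end{proposition}

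We begin with cycles and short paths.

\begin{observation}\label{obs:cycle}
  The cycle $C_n$ has a good colouring for $n=4$ and for $n\geq 6$.
  The cycle $C_5$ has a colouring in which a prescribed vertex
  receives a set of size $12$ and the others receive sets of size
  $13$.
\end{observation}
\begin{proof}
  Regard $P$ as a circle and give consecutive arcs to consecutive
  vertices. For $n\neq5$ use arcs of length
  $32\lfloor n/2\rfloor/n>13$, and for $n=5$ use the lengths
  $12,13,13,13,13$. The lengths add up to a multiple of $32$, so the
  last arc ends where the first begins. No length exceeds $16$, so
  consecutive arcs are disjoint.
\end{proof}

\begin{observation}\label{obs:path}
  Suppose that the ends $x,y$ of a path have colour sets $A,B$. The
  inner vertices can be coloured with sets of size $13$ in each of the
  following cases:
  \begin{enumerate}[\quad(i)]
  \item the path is $xuy$ and $\size{A\cup B}\leq19$,
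  \item the path is $xuu'y$, $\size A=\size B$ and
    $\size{A\cap B}\leq6$.
  \end{enumerate}
\end{observation}
\begin{proof}
  Part (i) is clear. In (ii), give $B\setminus A$ to $u$ and
  $A\setminus B$ to $u'$, and split $P\setminus(A\cup B)$ equally
  between them. Each receives a set of size
  $(32-\size{A\cap B})/2\geq13$.
\end{proof}

\section{A minimal counterexample}
\label{sec:minimal}

In Sections~\ref{sec:minimal}--\ref{sec:analysis}, $G$ is a
counterexample to Proposition~\ref{p:good} with as few vertices as
possible, and $f$ denotes the demand in $G$. Minimality is used only
through the next lemma.

\begin{lemma}\label{l:delete}
  Let $X$ be a nonempty set of vertices of $G$.
  \begin{enumerate}[\quad(i)]
  \item Mark one vertex in each 5-cycle component of $G-X$. Then $G-X$
    has a colouring $\vf$ in which the marked vertices receive sets of
    size $12$, and every other vertex $u$ satisfies
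    \begin{equation*}
      \size{\vf(u)}=f(u)+2\,|N(u)\cap X|.
    \end{equation*}
  \item $G-X$ has a colouring $\vf$ with $\size{\vf(u)}=f(u)$ for all
    $u\notin X$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The right-hand side in (i) is the demand of $u$ in $G-X$. Colour the
  5-cycle components by Observation~\ref{obs:cycle} and the remaining
  components by minimality, and shrink the sets as necessary.

  Since $G$ is connected, each 5-cycle component of $G-X$ contains a
  vertex with a neighbour in $X$. This is a branch vertex of $G$, with
  demand $11$. To obtain (ii), mark these vertices in (i) and shrink
  the sets again.
\end{proof}

Clearly, $G$ has more than one vertex, so all demands are at most
$15$. It follows that $G$ is bridgeless. Indeed, we could colour the
two sides of a bridge separately by Lemma~\ref{l:delete}(ii), and
permute the cells on one side until the ends of the bridge have
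disjoint sets. In particular, all degrees are two or three. By
Observation~\ref{obs:cycle}, $G$ is not a cycle.

For $k\geq1$, a \emph{$k$-thread}, or just a \emph{thread}, is a path
which joins two branch vertices and has $k$ inner vertices, all of
degree two. The set of inner vertices of a thread $T$ is denoted by
$T^\circ$. No cycle contains exactly one branch vertex, as the third
edge at that vertex would be a bridge. Hence, each vertex of degree
two lies on exactly one thread.

\begin{lemma}\label{l:threads}
  The following hold:
  \begin{enumerate}[\quad(i)]
  \item every thread is a 1-thread or a 2-thread,
  \item the number of branch vertices is not two,
  \item the ends of a 2-thread have at most one common neighbour.
  \end{enumerate}
\end{lemma}
\begin{proof}
  In each part, we assume the contrary and find a good colouring of
  $G$.

  (i) Take a path $xu_1u_2u_3y$ in which $x$ is a branch vertex and
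  each $u_i$ has degree two. Let $\vf$ be the colouring of
  $G-\{u_1,u_2,u_3\}$ from Lemma~\ref{l:delete}(ii), so
  $\size{\vf(x)}=11$ and $\size{\vf(y)}\in\{11,13\}$. Give $u_2$ a set
  of size $13$ which meets $\vf(x)$ in size at least $5$ and $\vf(y)$
  in size at least $7$. Its union with either of these sets has size
  at most $19$, so Observation~\ref{obs:path}(i) colours $u_1$ and
  $u_3$.

  (ii) Let $x$ and $y$ be the only branch vertices. If they are
  adjacent, there is no 1-thread, and we give them disjoint sets of
  size $11$. Otherwise, we give them sets of size $11$ with
  intersection of size $6$, and hence union of size $16$. By (i),
  Observation~\ref{obs:path} applies to all the threads.

  (iii) Let $xuu'y$ be a 2-thread whose ends have common neighbours
  $c$ and $d$, and let $X=\{x,u,u',y,c,d\}$. Note that $c$ and $d$ are
  not adjacent. By (ii), one of them is a branch vertex, and since $G$
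  is bridgeless, both are. Let $c'$ and $d'$ be their respective
  neighbours outside $X$, possibly equal, and colour $G-X$ by
  Lemma~\ref{l:delete}(ii).

  The sets of $c'$ and $d'$ have size at most $13$ each, so some set
  $S$ of size $6$ avoids both. Give $c$ and $d$ supersets of $S$ of
  size $11$ which avoid the sets of $c'$ and $d'$, respectively. This
  leaves a set of size $16$ unused on $c$ and $d$. Cover it by two
  subsets of size $11$ and give these to $x$ and $y$. Their
  intersection has size $6$, so Observation~\ref{obs:path}(ii) colours
  $u$ and $u'$.
\end{proof}

We will apply Lemma~\ref{l:delete}(i) to the sets $T^\circ$ and
$N[v]$. The next lemma controls the 5-cycle components that can arise.

\begin{lemma}\label{l:five}
  The following hold:
  \begin{enumerate}[\quad(i)]
  \item if $T$ is a thread, then $G-T^\circ$ has no 5-cycle component,
  \item if $v$ is a vertex, then each 5-cycle component of $G-N[v]$
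    contains a vertex whose degree in $G$ is two,
  \item for each thread $T$, there are at most two vertices $v$ such
    that $T$ is contained in a 5-cycle component of $G-N[v]$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Since $G$ is bridgeless, $G-T^\circ$ is connected. If it were a
  5-cycle, the ends of $T$ would be the only branch vertices, contrary
  to Lemma~\ref{l:threads}(ii).

  (ii) Suppose that a 5-cycle component $C$ of $G-N[v]$ consists of
  branch vertices. Then five edges join $C$ to $N(v)$, so
  $N(v)=\{x,y,z\}$, where $x$ and $y$ have two neighbours on $C$ each
  and $z$ has one. A third edge at $z$ would be a bridge, so $G$ has
  no further vertices or edges. As there is no triangle, we can write
  $C=c_1c_2c_3c_4c_5$ with
  \begin{equation*}
    N(x)=\{v,c_1,c_3\},\qquad N(y)=\{v,c_2,c_4\},\qquad
    N(z)=\{v,c_5\}.
  \end{equation*}
  Take six disjoint colour sets, two of size $7$ and four of size $4$,
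  and use them on the following independent sets:
  \begin{align*}
    \text{size $7$:}\quad&\{x,z,c_2,c_4\},\ \{y,z,c_1,c_3\};\\
    \text{size $4$:}\quad&\{x,y,c_5\},\ \{v,c_1,c_4\},\
    \{v,c_2,c_5\},\ \{v,c_3,c_5\}.
  \end{align*}
  Then $z$ receives a set of size $14$ and every other vertex a set of
  size at least $11$. This is a good colouring, a contradiction.

  (iii) Let $S$ be the set of these vertices $v$. Let $x,y$ be the
  ends of $T$, and let $x_1,x_2$ be the neighbours of $x$ other than
  the one in $T^\circ$. Note that $S$ is disjoint from
  $N[x]\cup N[y]$. For each $v\in S$, one of $x_1,x_2$ is adjacent to
  $v$ and the other lies on the 5-cycle. Thus $S=S_1\cup S_2$, where
  $S_i=S\cap N(x_i)$, and $|S_i|\leq2$ because $x\notin S$.

  If $S_1$ is nonempty, then $x_2$ lies on a 5-cycle containing $T$.
  Its two neighbours on this cycle are $x$ and a vertex of $N[y]$, so
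  $|S_2|\leq1$. Symmetrically, if $S_2$ is nonempty, then
  $|S_1|\leq1$. It follows that $|S|\leq2$.
\end{proof}

\section{An average of colourings}
\label{sec:average}

Let $J$ be the set consisting of all vertices and all threads of $G$,
and let $m=|J|$. For each index $j\in J$, we define a set $X_j$ and a
colouring $\vf_j$ of $G$, starting with its values on $X_j$:
\begin{itemize}
\item for a vertex $v$, we let $X_v=N[v]$; in $\vf_v$, the vertex $v$
  receives the whole palette and its neighbours receive the empty set,
\item for a thread $T$, we let $X_T=T^\circ$; in $\vf_T$, the vertices
  of $T^\circ$ receive the empty set.
\end{itemize}
On $G-X_j$, the colouring $\vf_j$ is given by Lemma~\ref{l:delete}(i).
By Lemma~\ref{l:five}(i) and (ii), we can choose all the marked
vertices to have degree two in $G$. Consequently,
\begin{equation}\label{eq:branch}
  \size{\vf_j(x)}=11+2\,|N(x)\cap X_j|
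  \quad\text{for every branch vertex $x\notin X_j$.}
\end{equation}

Cut $P$ into $m$ equal intervals, one for each $j\in J$, and place in
each interval a copy of $\vf_j$ scaled by the factor $1/m$. The result
is a colouring $\psi$ of $G$. The size of $\psi(x)$ is the average of
the sizes of the sets $\vf_j(x)$, and the same is true for the union
and the intersection of the sets of two vertices.

\section{Analysis}
\label{sec:analysis}

We show that $\psi$ meets the demands of the branch vertices and
leaves enough room for the threads.

\begin{lemma}\label{l:branch}
  If $x$ is a branch vertex, then $\size{\psi(x)}=11$.
\end{lemma}
\begin{proof}
  We have $x\in X_j$ precisely for the four indices $j\in N[x]$, and
  these contribute $32$ to the sum $\sum_j\size{\vf_j(x)}$. For the
  other $m-4$ indices, \eqref{eq:branch} applies.

  Each neighbour $y$ of $x$ belongs to $X_j$ for exactly two of these
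  $m-4$ indices. If $y$ is a branch vertex, they are its two
  neighbours other than $x$. If $y$ has degree two, they are its
  neighbour other than $x$ and the thread containing $y$. (The
  vertices just listed lie outside $N[x]$ because $G$ is
  triangle-free.) Therefore,
  \begin{equation*}
    \sum_{j\in J}\size{\vf_j(x)}=32+11(m-4)+2\cdot3\cdot2=11m.
    \qedhere
  \end{equation*}
\end{proof}

\begin{lemma}\label{l:room}
  Let $T$ be a thread with ends $x$ and $y$. If $T$ is a 1-thread,
  then $\size{\psi(x)\cup\psi(y)}\leq19$. If $T$ is a 2-thread, then
  $\size{\psi(x)\cap\psi(y)}\leq6$.
\end{lemma}
\begin{proof}
  For $j\in J$, put
  \begin{equation*}
    s_j=\begin{cases}
      19-\size{\vf_j(x)\cup\vf_j(y)} & \text{if $T$ is a 1-thread,}\\
      6-\size{\vf_j(x)\cap\vf_j(y)} & \text{if $T$ is a 2-thread.}
    \end{cases}
  \end{equation*}
  We need to show that $\sum_j s_j\geq0$. Let $U=N[x]\cup N[y]$.

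  Suppose first that $j\notin U$ and $j\neq T$. Then $X_j$ contains no
  vertex of $T$, so each inner vertex of $T$ receives a set of size
  $13$ in $\vf_j$, unless it is marked. The set of the inner vertex of
  a 1-thread avoids $\vf_j(x)\cup\vf_j(y)$. The sets of the two inner
  vertices of a 2-thread are disjoint, and both avoid
  $\vf_j(x)\cap\vf_j(y)$. Hence $s_j\geq0$ if no inner vertex is
  marked, and $s_j\geq-1$ otherwise. In the latter case, $T$ lies in a
  5-cycle component of $G-X_j$, which happens for at most two indices
  by Lemma~\ref{l:five}(i) and (iii). The indices considered so far
  thus contribute at least $-2$.

  In $\vf_T$, both $x$ and $y$ have sets of size $13$
  by~\eqref{eq:branch}, so $s_T\geq-7$ for either kind of thread. It
  remains to prove that
  \begin{equation}\label{eq:nine}
    \sum_{v\in U}s_v\geq9.
  \end{equation}

  \begin{xcase}{1}{$T$ is a 1-thread $xuy$.}
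    The vertices $x$ and $y$ are not adjacent. We have $s_u=19$ and
    $s_x=s_y=-13$. Let $v$ be any other vertex of $U$. If $v$ is
    adjacent to both $x$ and $y$, then $s_v=19$. If it is adjacent to
    only one of them, say $x$, then $\vf_v(x)$ is empty. Moreover,
    neither $y$ nor $u$ is in $N[v]$, so $\size{\vf_v(y)}\leq15$
    by~\eqref{eq:branch}, and $s_v\geq4$.

    In either event, $s_v$ is at least $4$ times the number of edges
    from $v$ to $\{x,y\}$. There are four such edges altogether, so
    the sum in~\eqref{eq:nine} is at least $19-26+16=9$.
  \end{xcase}

  \begin{xcase}{2}{$T$ is a 2-thread.}
    By Lemma~\ref{l:threads}(iii), the set $N(x)\cup N(y)$ has at
    least five vertices. For each such vertex $v$, one of $\vf_v(x)$
    and $\vf_v(y)$ is empty, so $s_v=6$. If $x$ and $y$ are adjacent,
    this accounts for all of $U$. Otherwise, \eqref{eq:branch} and
    Lemma~\ref{l:threads}(iii) give $\size{\vf_x(y)}\leq13$, so
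    $s_x\geq-7$, and likewise $s_y\geq-7$. The sum in~\eqref{eq:nine}
    is therefore at least $30-14=16$.
  \end{xcase}

  This proves~\eqref{eq:nine} and the lemma.
\end{proof}

Now keep $\psi$ on the branch vertices and uncolour the vertices of
degree two. By Lemmas~\ref{l:branch} and~\ref{l:room},
Observation~\ref{obs:path} applies to every thread. Inner vertices of
different threads are not adjacent, so we obtain a good colouring of
$G$. This contradiction proves Proposition~\ref{p:good}.

\section{The fractional chromatic number}
\label{sec:final}

Let $G$ be any triangle-free subcubic graph. Colour its 5-cycle
components by Observation~\ref{obs:cycle} and its other components by
Proposition~\ref{p:good}. Every vertex receives a set of size at least
$11$, which we shrink to size exactly $11$. Cut $P$ into $32n$ equal
cells so that all these sets are unions of cells. Taking the cells as
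colours, we have a $(32n:11n)$-colouring of $G$. Hence
$\chi_f(G)\leq32/11$, and Theorem~\ref{t:main} is proved.

We remark that the constant arises naturally from this argument.
Suppose that vertices of degree three and two demand fractions $p$ and
$q$ of the palette. In a cubic graph of girth at least five, the count
in Lemma~\ref{l:branch} requires $1-4p+6(q-p)\geq0$. On the other
hand, subdividing two disjoint edges of $K_4$ twice each gives a graph
with four vertices of each degree and independence number three, which
requires $4p+4q\leq3$. Together these inequalities give $p\leq11/32$,
with equality only for $q=13/32$. To go further by this count, one has
to admit the subdivided $K_4$ as a second exception, as is done
in~\cite{DSV}.

\end{document}
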